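\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\fV}{\mathfrak V}
\newcommand{\sm}{\mathsf m}
\DeclareMathOperator{\Res}{Res}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Residues and admissible Gelfand-Tsetlin modules]
{Residues and admissible Gelfand-Tsetlin modules for $\gl_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Futorny, Ramirez and Zhang on
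$\gl_n$-modules spanned by Gelfand-Tsetlin tableaux subject to inequalities.
The residues of one rational function yield the criterion of admissibility,
the action of the Gelfand-Tsetlin subalgebra, and the Lemire-Patera condition
for the Gelfand-Graev continuation. The resulting simple modules are shown to
be unique among all simple modules with a given character and multiplicities
at most $1$.
\end{abstract}

\maketitle

\section{Introduction}

The formulas of Gelfand and Tsetlin \cite{GT} realize the simple finite
dimensional $\gl_n$-modules on triangular tableaux with interlacing rows.
Their coefficients are rational functions of the entries, so they can be tried
on other sets of tableaux. Dropping all inequalities leads to the generic
modules of \cite{DFO}. Gelfand and Graev \cite{GG} kept the entries integral
and changed the way in which the rows interlace. Lemire and Patera \cite{LP}
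found that this does not always give a module, and they proposed a criterion,
the {\it LP-condition}. Futorny, Ramirez and Zhang \cite{FRZ} proved that the
criterion is correct.

\medskip

\noindent{\bf Theorem I.} {\it For any choice of the top row, the LP-condition
is necessary and sufficient for a Gelfand-Graev continuation to be a
$\gl_n$-module.}

\medskip

The core of \cite{FRZ} is a description of the {\it admissible} systems of
inequalities, those for which the formulas always give a module
\cite[Theorem 4.33]{FRZ}. A tableau $L$ which realizes such a system is said to
satisfy the {\it FRZ-condition}. Write $\sm_L$ for the maximal ideal of the
Gelfand-Tsetlin subalgebra $\Gamma$ attached to $L$. The other main theorem of
\cite{FRZ} is contained in the following statement.

\medskip

\noindent{\bf Theorem II.} {\it Suppose that $L$ satisfies the FRZ-condition.
Up to isomorphism, exactly one simple Gelfand-Tsetlin module $V(L)$ has $\sm_L$
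in its support and all multiplicities at most $1$. It has a basis of
noncritical tableaux on which $\gl_n$ acts by the Gelfand-Tsetlin formulas.}

\medskip

In \cite{FRZ} uniqueness is asserted only among modules which have such a
basis. We do not need this restriction.

The proof in \cite{FRZ} is the only one known to us. Later papers quote the
criterion \cite{AMR} or extend the construction to other algebras \cite{FRZ2}.
That proof develops a method of removing relations, normalizes the system until
it is noncritical, reduced and free of crosses, and checks the relations of
$\gl_n$ case by case with limits of auxiliary modules. A second removal
argument gives the action of $\Gamma$.

We use none of these steps. Our proof rests on two observations. First, a
sequence of noncritical tableaux which breaks an inequality and then restores
it contributes zero (Lemma \ref{wall}). Second, the diagonal coefficients of
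$[E_{k,k+1},E_{k+1,k}]$ are sums of residues of one rational function $\Psi_k$
(Lemma \ref{residue}). Admissibility comes down to the absence of poles at the
double zeros of the denominator of $\Psi_k$, and the expansion of $\Psi_k$ at
infinity gives the action of $\Gamma$. Apart from Serre's presentation of
$\gl_n$, we assume only the classical facts on finite dimensional modules in
Theorem \ref{GT}.

Several ingredients come from earlier work. Rational identities are extracted
from finite dimensional modules as in the construction of generic modules.
Testing the commutator where two entries of a row differ by $1$, the count
\eqref{nu}, and the variation of one entry at the end of Section \ref{secGG}
all occur in \cite{FRZ}. Up to a shift, $\Psi_k$ is the eigenvalue of a Cartan
current of the Yangian, and \eqref{drinfeld} is a form of one of Drinfeld's
relations \cite{Dr}. Residues and the operators $e_\alpha,f_\alpha$ of Section
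\ref{secmod} are familiar tools for thin modules of Yangians and quantum loop
algebras, cf.\ \cite{Y}. In \cite{BMRT} thin modules are specialized to obtain
tableau bases for $\widehat{\gl}_n$-modules with dominant highest weights. For
standard tableaux, Hersh and Lenart \cite{HL} reduce the diagonal relation to a
rational identity, using Donnelly's edge products, which we also use. Finally,
Condition \ref{cond} has the same form as the homogeneity condition of
Kleshchev and Ram \cite{KR}.

\section{Notation and conventions}

We work over $\C$, with $n\geq2$ and $U=U(\gl_n)$. Put $e_k=E_{k,k+1}$,
$f_k=E_{k+1,k}$ and $H_k=E_{kk}$. The defining relations of $\gl_n$ say that
the $H_k$ commute, that $e_k$ and $f_k$ have their usual weights, and that
\begin{gather}
[e_k,f_m]=\delta_{km}(H_k-H_{k+1}),\label{ef}\\
\begin{gathered}
{}[e_k,e_m]=[f_k,f_m]=0\quad(|k-m|>1),\\
{}[e_k,[e_k,e_m]]=[f_k,[f_k,f_m]]=0\quad(|k-m|=1).
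\end{gathered}\label{serre}
\end{gather}

The elements of $\fV=\{(k,i)\mid 1\leq i\leq k\leq n\}$ are called
{\it vertices}. The vertex $(k,i)$ lies in row $k$, and row $n$ is the top row.
A {\it tableau} is a point $R=(r_u)\in\C^{\fV}$. It is {\it critical} if some
row $k<n$ has two equal entries. We attach to $R$ the polynomials
\[
A_0(x)=1,\qquad A_k(x)=(x-r_{k1})\cdots(x-r_{kk}).
\]

Let $\delta^u$ denote the unit vectors of $\C^{\fV}$. A {\it step} leads from
$R$ to $R\pm\delta^u$, where $u$ lies in a row $k<n$. For noncritical $R$ the
{\it weights} of these steps are
\begin{equation}\label{weights}
c(R,R+\delta^u)=-\frac{A_{k+1}(r_u)}{A_k'(r_u)},\qquad
c(R,R-\delta^u)=\frac{A_{k-1}(r_u)}{A_k'(r_u)}.
\end{equation}
A {\it walk} is a sequence of consecutive steps, and its weight is the product
of their weights.

\section{Gelfand-Tsetlin formulas and Gelfand-Tsetlin modules}

For a set $\cB$ of noncritical tableaux, let $V(\cB)$ be the vector space with
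basis $T(R)$, $R\in\cB$, and put $T(R)=0$ for $R\notin\cB$. The
{\it Gelfand-Tsetlin formulas} are
\begin{equation}\label{GTformulas}
\begin{split}
e_kT(R)&=\sum_{u\text{ in row }k}c(R,R+\delta^u)\,T(R+\delta^u),\\
f_kT(R)&=\sum_{u\text{ in row }k}c(R,R-\delta^u)\,T(R-\delta^u),\\
H_kT(R)&=\Big(k-1+\sum_i r_{ki}-\sum_i r_{k-1,i}\Big)T(R),
\end{split}
\end{equation}
for $R\in\cB$. We say that $V(\cB)$ {\it is a module} if these operators
satisfy the relations of $\gl_n$. The $H_k$ always commute and the $e_k,f_k$
always have the right weights, so only \eqref{ef} and \eqref{serre} are in
question.

Let $Z_k$ be the center of $U(\gl_k)\subseteq U$. The Gelfand-Tsetlin
subalgebra $\Gamma$ is generated by $Z_1,\dots,Z_n$, and it contains every
$H_k$. Call a tableau {\it standard} if its entries are integers and
$r_{k+1,i}\geq r_{ki}>r_{k+1,i+1}$ for $1\le i\le k<n$.

\begin{theorem}[\cite{GT}, \cite{Zh}; see {\cite[Section 2]{Mo}}]\label{GT}
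\leavevmode
\begin{itemize}
\item[(i)] If $\cB$ consists of the standard tableaux with a given strictly
decreasing integral top row, then $V(\cB)$ is a module. These are the simple
rational $GL_n$-modules.
\item[(ii)] One can identify $\Gamma$ with the algebra of polynomial functions
on $\C^{\fV}$ that are symmetric in each row, in such a way that $Z_k$ consists
of the symmetric polynomials in row $k$ and $\gamma T(R)=\gamma(R)T(R)$ in the
modules of {\rm (i)}.
\end{itemize}
\end{theorem}

The algebra $U$ acts faithfully on $\C[GL_n]$, which is a sum of simple
rational modules. So an identity holds in $U$ as soon as it holds in the
modules of (i).

By (ii), every maximal ideal of $\Gamma$ is the kernel $\sm_R$ of evaluation at
a tableau $R$, which is unique up to permutations within rows. A finitely
generated $U$-module $M$ is a {\it Gelfand-Tsetlin module} if it is the direct
sum of its generalized $\Gamma$-eigenspaces $M(\sm)$. The numbers $\dim M(\sm)$
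are its {\it multiplicities}, and the $\sm$ with $M(\sm)\neq0$ form its
{\it support}.

\section{Admissible relations}

\subsection{Sets of relations}

We follow the definitions of \cite[Section 4.1]{FRZ}. A {\it set of relations}
$\cC$ is a directed graph on $\fV$ without oriented cycles, in which every
arrow joins two adjacent rows or two vertices of the top row. A tableau $R$
{\it satisfies} $\cC$ if $r_u-r_w\in\Z_{\geq0}$ for each arrow $u\to w$, with
$r_u\ne r_w$ when the arrow points to a higher row. It is a
{\it $\cC$-realization} if, in addition, two entries of a row $k<n$ differ by
an integer only when their vertices lie in the same connected component of
$\cC$.

For a realization $L$, let $\cB_\cC(L)$ be the set of tableaux in
$L+\Z^{\fV}$ which satisfy $\cC$ and have the same top row as $L$. All of them
are realizations.

\begin{definition}
The set $\cC$ is {\it admissible} if, for every realization $L$, the tableaux
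in $\cB_\cC(L)$ are noncritical and $V_\cC(L):=V(\cB_\cC(L))$ is a module. A
tableau satisfies the {\it FRZ-condition} if it realizes an admissible set.
\end{definition}

Write $u\succ v$ if a nonempty directed path leads from $u$ to $v$. A vertex
$w$ lies {\it between} $u$ and $v$ if $u\succ w\succ v$ or $v\succ w\succ u$.
We will show that admissibility is equivalent to the following property.

\begin{condition}\label{cond}
Whenever two distinct vertices of a row $k<n$ belong to the same component, at
least two vertices from the union of rows $k-1$ and $k+1$ lie between them.
\end{condition}

For example, standard tableaux realize the set $\cS$ of arrows
$(k+1,i)\to(k,i)\to(k+1,i+1)$. It satisfies Condition \ref{cond}, since
$(k+1,i+1)$ and $(k-1,i)$ lie between $(k,i)$ and $(k,i+1)$.

Let $R$ satisfy $\cC$, let $u,v$ lie in row $k$, and let $u\succ w\succ v$.
Then $r_u,r_w,r_v$ differ by integers, and
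\begin{equation}\label{between}
\begin{aligned}
r_u-r_w&\geq1,& r_w-r_v&\geq0&&\text{if $w$ lies in row $k+1$},\\
r_u-r_w&\geq0,& r_w-r_v&\geq1&&\text{if $w$ lies in row $k-1$}.
\end{aligned}
\end{equation}
If $r_u=r_v+1$, these inequalities are equalities. Note also that under
Condition \ref{cond} every realization is noncritical, by \eqref{between}.

\subsection{Walks and residues}

In this subsection $\cB=\cB_\cC(L)$ for a $\cC$-realization $L$.

\begin{lemma}\label{wall}
If a walk through noncritical tableaux begins and ends in $\cB$ but is not
contained in $\cB$, then its weight is zero.
\end{lemma}

\begin{proof}
Some tableau of the walk violates an arrow. Since the top row does not move,
this arrow joins a vertex $v$ of some row $k$ with a vertex $w$ of row $k+1$.
According to its direction, it prescribes $r_w-r_v\geq0$ or $r_w-r_v\leq-1$.
Hence along the walk the integer $r_w-r_v$ passes between $0$ and $-1$ in both
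directions. A step from $0$ to $-1$ starts with $r_w=r_v$ and either raises $v$
or lowers $w$. In both cases the numerator in \eqref{weights} vanishes.
\end{proof}

Call a walk {\it direct} if no entry is both raised and lowered in it.

\begin{lemma}\label{short}
Under Condition \ref{cond}, a direct walk of at most three steps with both ends
in $\cB$ contains no critical tableau.
\end{lemma}

\begin{proof}
Otherwise, after reversing the walk if necessary, its first step leads to a
critical tableau. Let the walk go from $R$ to $R+z$. Then $r_u=r_v+1$ for two
vertices of a row $k<n$, and the first step raises $v$ or lowers $u$. As the
walk is direct, $z_v\geq1$ or $z_u\leq-1$. Condition \ref{cond} gives two
vertices $w$ of rows $k\pm1$ with $u\succ w\succ v$. For each of them the
inequalities \eqref{between} are equalities at $R$ and still hold at $R+z$, so
$z_u\geq z_w\geq z_v$. Thus $z$ has four nonzero entries, which three steps
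cannot produce.
\end{proof}

For a tableau $R$, an index $k<n$ and a polynomial $p\in\C[x]$, put
\[
\Psi_k(x)=\frac{A_{k+1}(x)\,A_{k-1}(x+1)}{A_k(x)\,A_k(x+1)},\qquad
\psi_k^p(R)=\sum_{x\in\C}\Res_x(p\Psi_k).
\]
The number $\psi_k^p(R)$ is the coefficient of $x^{-1}$ in the expansion of
$p\Psi_k$ at infinity. It is therefore a polynomial in $R$, symmetric in each
row, that is, $\psi_k^p\in\Gamma$. In particular,
\begin{equation}\label{psi1}
\psi_k^1=2\sum_i r_{ki}-\sum_i r_{k-1,i}-\sum_i r_{k+1,i}-1=H_k-H_{k+1}.
\end{equation}

Let $R$ be noncritical, and let $X_k(R)$ be the set of $x$ such that both $x$
and $x+1$ occur in row $k$. At such a point the denominator of $\Psi_k$ has a
double zero, while the numerator vanishes to order
\begin{equation}\label{nu}
\nu(x)=\#\{j\mid r_{k+1,j}=x\}+\#\{j\mid r_{k-1,j}=x+1\}.
\end{equation}
So $\Psi_k$ is regular at $x$ if $\nu(x)\geq2$, and has a nonzero residue there
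if $\nu(x)=1$. If $R$ satisfies $\cC$, then by \eqref{between} every vertex of
rows $k\pm1$ between the two vertices carrying $x$ and $x+1$ is counted in
\eqref{nu}.

Define $e_k^p$ by the first formula of \eqref{GTformulas}, with the term
indexed by $u$ multiplied by $p(r_u)$. Thus $e_k^p=e_k$ for $p=1$.

\begin{lemma}\label{residue}
Suppose that $\cB$ contains no critical tableau, and let $R\in\cB$. The
coefficient of $T(R)$ in $[e_k^p,f_k]T(R)$ is
\[
\psi_k^p(R)-\sum_{x\in X_k(R)}\Res_x(p\Psi_k).
\]
Under Condition \ref{cond} it equals $\psi_k^p(R)$.
\end{lemma}

\begin{proof}
Let $u$ lie in row $k$. The tableau $R+\delta^u$ is noncritical exactly when
$r_u\notin X_k(R)$, and then the walk $R\to R+\delta^u\to R$ has weight
\[
-\frac{A_{k+1}(r_u)}{A_k'(r_u)}\cdot\frac{A_{k-1}(r_u+1)}{A_k(r_u+1)}
=-\Res_{r_u}\Psi_k.
\]
The tableau $R-\delta^u$ is noncritical exactly when $r_u-1\notin X_k(R)$, and
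then the walk $R\to R-\delta^u\to R$ has weight
\[
\frac{A_{k-1}(r_u)}{A_k'(r_u)}\cdot\frac{A_{k+1}(r_u-1)}{A_k(r_u-1)}
=\Res_{r_u-1}\Psi_k.
\]
By Lemma \ref{wall} we may count all these walks, whether or not they stay in
$\cB$. The diagonal coefficient of $e_k^pf_k-f_ke_k^p$ is therefore the sum of
the residues of $p\Psi_k$ outside $X_k(R)$. Under Condition \ref{cond} we have
$\nu\geq2$ on $X_k(R)$, which gives the last assertion.
\end{proof}

By \eqref{psi1} and Lemma \ref{residue}, if $V(\cB)$ is a module, then
\begin{equation}\label{obstruction}
\sum_{x\in X_k(R)}\Res_x\Psi_k=0\qquad\text{for all }R\in\cB,\ k<n.
\end{equation}

\subsection{The criterion of admissibility}

\begin{theorem}\label{criterion}
A set of relations is admissible if and only if it satisfies Condition
\ref{cond}.
\end{theorem}

\begin{proof}
Assume Condition \ref{cond} and let $\cB=\cB_\cC(L)$. Let $a$ be one of the
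commutators in \eqref{ef} or \eqref{serre}. Only $a=[e_k,f_k]$ can have
diagonal coefficients, and these are correct by Lemma \ref{residue} and
\eqref{psi1}. It remains to show that $T(R+z)$ has coefficient zero in $aT(R)$
whenever $z\neq0$ and $R,R+z\in\cB$.

Expand $aT(R)$ formally, discarding no tableau. The coefficient of $T(R+z)$ is
a rational function $a_z(R)$ which does not depend on $\cC$. It is a linear
combination of weights of direct walks of at most three steps. Let
$R,R+z\in\cB$. By Lemma \ref{short} all these weights are defined at $R$, and
by Lemma \ref{wall} the walks which leave $\cB$ contribute zero. So $a_z(R)$ is
the actual coefficient in $V(\cB)$. Applying this to $\cS$ and using Theorem
\ref{GT}(i), we see that $a_z(R)=0$ whenever $R$ and $R+z$ are standard. Such
$R$ are Zariski dense in $\C^{\fV}$, because they include all integral points
of a translate of an open cone. Hence $a_z=0$, and $\cC$ is admissible.

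Conversely, suppose that the condition fails for $u,v$ in row $k$. If $u$ and
$v$ are incomparable, put $I=\{u,v\}$. Otherwise let $u\succ v$. On any path
from $u$ to $v$, the second and the next to last vertices lie in rows $k\pm1$.
Both must be the only vertex $w$ of these rows between $u$ and $v$. So
$u\to w\to v$ is the only path, and we put $I=\{u,w,v\}$.

In both cases no path leaves $I$ and returns to it, so contracting $I$ to a
point creates no oriented cycle. Number the vertices of the contracted graph by
distinct integers which decrease along arrows, and let $m\colon\fV\to\Z$ be the
resulting function. Put $r_y=3m(y)+\theta_y$, where $\theta$ is constant on the
components of $\cC$ and its values on different components are distinct modulo
$\Z$.

If $I=\{u,v\}$, this is a critical realization, so $\cC$ is not admissible. If
$I=\{u,w,v\}$, add $1$ to $r_u$, and also to $r_w$ when $w$ lies in row $k-1$.
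We obtain a realization $R$ with $X_k(R)=\{r_v\}$ and $\nu(r_v)=1$. Then
\eqref{obstruction} fails, and again $\cC$ is not admissible.
\end{proof}

Theorem 4.33 of \cite{FRZ} is stated for {\it pre-admissible} sets. Among other
requirements, such sets are {\it ordered}: $(k,i)\succ(k,j)$ whenever $i<j$ and
the two vertices belong to the same component. The next corollary therefore
contains that theorem. It is not used in the rest of the paper. Two vertices
$u\succ v$ of one row are {\it adjoining} if no vertex of that row lies between
them.

\begin{corollary}
An ordered set $\cC$ is admissible if and only if, for every adjoining pair
$u\succ v$ in a row $k<n$, it contains either
\begin{itemize}
\item[(a)] arrows $u\to(k+1,s)\to v$ and $u\to(k-1,t)\to v$ for some $s,t$, or
\item[(b)] arrows $u\to(k+1,s)$ and $(k+1,t)\to v$ for some $s<t$.
\end{itemize}
\end{corollary}

\begin{proof}
Each of (a) and (b) puts two vertices of rows $k\pm1$ between $u$ and $v$, and
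it suffices to check Condition \ref{cond} on adjoining pairs.

Conversely, assume Condition \ref{cond}. By induction on $k$, at most one
vertex of row $k-1$ lies between an adjoining pair $u\succ v$ of row $k$.
Indeed, otherwise some adjoining pair of row $k-1$ lies between $u$ and $v$,
and by induction and Condition \ref{cond} it encloses a vertex of row $k$, a
contradiction. So between $u$ and $v$ there is either exactly one vertex in
each of the rows $k\pm1$, or at least two vertices in row $k+1$. A path from
$u$ to $v$ stays on one side of row $k$. Hence, in each of the rows $k\pm1$,
the greatest vertex between $u$ and $v$ receives an arrow from $u$, and the
least one sends an arrow to $v$. This gives (a) or (b).
\end{proof}

\section{Admissible Gelfand-Tsetlin modules}\label{secmod}

\subsection{The action of $\Gamma$}

Given $p\in\C[x]$, choose a polynomial $q$ with $q(x+1)-q(x)=p(x)$, and put
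$\zeta_k^p=\sum_iq(r_{ki})\in Z_k$.

\begin{theorem}\label{gamma}
In $U$ we have
\begin{equation}\label{drinfeld}
[[\zeta_k^p,e_k],f_k]=\psi_k^p.
\end{equation}
If $L$ realizes an admissible set $\cC$, then $\gamma T(R)=\gamma(R)T(R)$ in
$V_\cC(L)$ for all $\gamma\in\Gamma$, and the ideals $\sm_R$,
$R\in\cB_\cC(L)$, are pairwise distinct.
\end{theorem}

\begin{proof}
For $u\neq v$, the coefficient of $T(R+\delta^u-\delta^v)$ in
$[e_k^p,f_k]T(R)$ is $p(r_u)$ times its coefficient in $[e_k,f_k]T(R)$, and so
is zero. By Lemma \ref{residue},
\[
[e_k^p,f_k]T(R)=\psi_k^p(R)T(R).
\]
If $Z_k$ acts by evaluation, then $[\zeta_k^p,e_k]$ acts as $e_k^p$. This
applies to the modules of Theorem \ref{GT}, which proves \eqref{drinfeld}.

On $V_\cC(L)$ the algebra $Z_1=\C[H_1]$ acts by evaluation. Suppose that
$Z_1,\dots,Z_k$ do. By \eqref{drinfeld} and the last display, so do all
$\psi_k^p$, and hence all coefficients of $\Psi_k$ at infinity. The same then
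holds for the coefficients of
\[
A_{k+1}(x)=\Psi_k(x)\,A_k(x)\,A_k(x+1)\,A_{k-1}(x+1)^{-1},
\]
where the right side is expanded at infinity. These generate $Z_{k+1}$, which
completes the induction.

Finally, fix a row $k<n$ and a class modulo $\Z$. In all tableaux of
$\cB_\cC(L)$ the entries of this class occupy the same vertices of the row, and
they decrease along the total order $\succ$ of these vertices. So no two of
these tableaux differ by permutations within rows.
\end{proof}

\subsection{Modules with multiplicities at most one}

This subsection is needed only for uniqueness. Let $M$ be any Gelfand-Tsetlin
module with multiplicities at most $1$.

Let $\cD$ be the free abelian group on symbols $\langle k,x\rangle$, where
$1\leq k\leq n$ and $x\in\C$. Identify $\sm_R$ with
$\sum_{k,i}\langle k,r_{ki}\rangle$. Then $M=\bigoplus_{P\in\cD}M_P$, with
$M_P=0$ outside the support. The elements
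\[
\alpha_{k,x}=\langle k,x+1\rangle-\langle k,x\rangle\qquad(k<n)
\]
are linearly independent. The letters $\alpha,\beta$ will denote such elements.

\begin{lemma}\label{components}
On $M$ we have $e_k=\sum_xe_{\alpha_{k,x}}$ and $f_k=\sum_xf_{\alpha_{k,x}}$,
where $e_\alpha$ and $f_\alpha$ are homogeneous of degrees $\alpha$ and
$-\alpha$. Moreover:
\begin{itemize}
\item[(i)] $[e_\alpha,f_\beta]=0$ for $\alpha\neq\beta$;
\item[(ii)] $[e_\alpha,f_\alpha]$ acts on $M_P$ by a scalar that depends only
on $P$ and $\alpha$;
\item[(iii)] $e_\alpha^2=0$.
\end{itemize}
\end{lemma}

\begin{proof}
The first assertion goes back to \cite{DFO}; here is a proof. For
$\gamma\in\Gamma$ write
\[
\prod_{u\text{ in row }k}\big(t-\gamma(R+\delta^u)\big)=\sum_jt^j\gamma_j(R),
\qquad\gamma_j\in\Gamma.
\]
The element $\sum_j\gamma^je_k\gamma_j$ kills every standard tableau, so it is
zero. Hence, if $e_kM(\sm_R)$ has a nonzero component with character $\chi$,
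then $\prod_u(\chi(\gamma)-\gamma(R+\delta^u))=0$ for all $\gamma$. As $\Gamma$
is not a finite union of proper subspaces, $\chi$ is evaluation at some
$R+\delta^u$. The argument for $f_k$ is the same.

Part (i) is the component of degree $\alpha-\beta$ of \eqref{ef}. By (i), the
identity \eqref{drinfeld} reads
$\sum_xp(x)[e_{\alpha_{k,x}},f_{\alpha_{k,x}}]=\psi_k^p$. On $M_P$ this sum is
finite and $p$ is arbitrary, so (ii) follows.

For (iii), let $\Omega=\sum_{i,j\leq k}E_{ij}E_{ji}\in Z_k$. Since
$[E_{ij},e_k]=\delta_{jk}E_{i,k+1}$ commutes with $e_k$, we have
$[[\Omega,e_k],e_k]=2e_ke_k$. As a function, $\Omega$ equals
$\sum_ir_{ki}(r_{ki}+k-1)$ up to an additive constant, so
$[\Omega,e_\alpha]$ is a scalar multiple of $e_\alpha$. Now take the component
of degree $2\alpha$.
\end{proof}

Choose a basis vector in each nonzero $M_P$. The weight $c_M(P,Q)$ of a step
from $P$ to $Q=P\pm\alpha$ in $\cD$ is the corresponding matrix coefficient of
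$e_\alpha$ or $f_\alpha$. It is zero if $P$ or $Q$ is outside the support.
Weights of walks are again products. The {\it edge product} is
$\rho_M(P,Q)=c_M(P,Q)\,c_M(Q,P)$.

\begin{lemma}\label{closed}
A closed walk in $\cD$ and its reverse have the same weight. This weight is the
product of the values of $\rho_M$ on a list of edges which depends only on the
walk.
\end{lemma}

\begin{proof}
We use induction on the length. If two consecutive steps are opposite, deleting
them removes the same edge product from both weights. Neither weight changes if
we move the starting point along the walk. By Lemma \ref{components}(i),
neither changes if we exchange two adjacent steps $+\alpha$ and $-\beta$ with
$\alpha\neq\beta$.

Use such exchanges to bring all positive steps before all negative ones, unless
two opposite steps meet on the way. Then start the walk at the first negative
step and do the same again. This time every positive step has to pass every
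negative step. A closed walk which contains $+\alpha$ also contains $-\alpha$,
so two opposite steps must meet.
\end{proof}

\begin{proposition}\label{unique}
Let $M$ and $N$ be simple Gelfand-Tsetlin modules with multiplicities at most
$1$ whose supports have a common point $P_0$. If the support of $N$ contains no
$\sm_R$ with $R$ critical, then $M\simeq N$.
\end{proposition}

\begin{proof}
We first show that $\rho_M=\rho_N$ on all edges at a common point $P$ of the
supports. For $\alpha=\alpha_{k,x}$, Lemma \ref{components}(ii) gives
\[
\rho_M(P,P-\alpha)-\rho_M(P,P+\alpha)=\rho_N(P,P-\alpha)-\rho_N(P,P+\alpha).
\]
If $x$ or $x+1$ is absent from row $k$ of $P$, then one of $P\pm\alpha$ has a
negative coefficient. The corresponding terms vanish on both sides, and the
other two agree. If both are present, then $P\pm\alpha$ are critical, so both
terms on the right vanish. The two edge products on the left are then equal,
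and their product is zero by Lemma \ref{components}(iii). So they vanish too.

Since $M$ is simple, every point of its support lies on a closed walk of
nonzero weight through $P_0$. By Lemma \ref{closed} the reverse walk also has
nonzero weight, so $\rho_M\neq0$ on all its edges. Following the walk from
$P_0$ and using the previous paragraph, we see that it stays in the support of
$N$. The same holds with $M$ and $N$ exchanged. Thus the supports coincide and
$\rho_M=\rho_N$. By Lemma \ref{closed}, every closed walk has the same weight
in $M$ and in $N$.

It follows that the diagonal matrix coefficient $\varphi\colon U\to\C$ at $P_0$
is the same for $M$ and $N$. By simplicity, the annihilators of $M_{P_0}$ and
$N_{P_0}$ both equal $\{a\in U\mid\varphi(Ua)=0\}$. Hence $M\simeq N$.
\end{proof}

\subsection{Proof of Theorem II}

Let $L$ realize an admissible set $\cC$. By Theorem \ref{gamma}, every
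submodule of $V_\cC(L)$ is spanned by tableaux. So the sum $W'$ of all proper
submodules of $W=U\,T(L)$ does not contain $T(L)$, and $V(L)=W/W'$ is simple.
It equals $V(\cB')$, where $\cB'$ is the set of tableaux lying in $W$ but not
in $W'$. These are noncritical and include $L$. By Theorem \ref{gamma} the
support is $\{\sm_R\mid R\in\cB'\}$, with multiplicities $1$. Uniqueness is
Proposition \ref{unique} with $N=V(L)$. \qed

\section{Gelfand-Graev continuation}\label{secGG}

A strictly decreasing integral row $k+1$ divides $\Z$ into the nonempty
{\it gaps}
\[
\{y\in\Z\mid r_{k+1,g}\geq y>r_{k+1,g+1}\},\qquad 0\leq g\leq k+1,
\]
where $r_{k+1,0}=+\infty$ and $r_{k+1,k+2}=-\infty$. Fix a strictly decreasing
integral top row, and integers $0\leq i_k<i_k'\leq k+1$ for $1\leq k<n$. Let
$\cB$ be the set of tableaux with this top row in which each $r_{kj}$, $k<n$,
lies in the gap of row $k+1$ with number
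\[
g_k(j)=\begin{cases}
j-1,& j\leq i_k,\\
j,& i_k<j<i_k',\\
j+1,& j\geq i_k'.
\end{cases}
\]
Thus row $k$ has one entry in each gap except the gaps $i_k$ and $i_k'$. Any
such choice of the upper rows extends to a tableau in $\cB$. As in
\cite[Section 7]{FRZ}, the {\it Gelfand-Graev continuation} is $V(\cB)$, and
the {\it LP-condition} says that the sets
\[
J_k=\{i_{k-1},i_{k-1}'\}\setminus\{0,\ i_k,\ i_k'-1,\ k\},\qquad 2\leq k<n,
\]
are empty.

\medskip

\noindent{\bf Proof of Theorem I.}
Let $\cC$ consist of the arrows $(n,j)\to(n,j+1)$ and
\[
(k+1,g_k(j))\to(k,j)\to(k+1,g_k(j)+1),
\]
whenever their ends exist. The tableaux of $\cB$ satisfy these relations. There
is no oriented cycle, since a cycle would contain an arrow pointing to a higher
row, and hence a strict inequality. The graph is connected, so every $L\in\cB$
is a realization, and $\cB=\cB_\cC(L)$.

By descending induction on $k$ we have $(k,1)\succ\dots\succ(k,k)$. Indeed, for
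$1\leq j<k<n$ the vertices $(k+1,g)$ with $g_k(j)<g\leq g_k(j+1)$ lie between
$(k,j)$ and $(k,j+1)$. There are at least two of them if
$j\in\{i_k,i_k'-1\}$, and exactly one otherwise. A vertex of row $k-1$ also
lies between $(k,j)$ and $(k,j+1)$ if $j\notin\{i_{k-1},i_{k-1}'\}$. So for
$j\notin J_k$ there are two vertices as required in Condition \ref{cond}. By
Theorem \ref{criterion}, the LP-condition is sufficient.

Now let $J_k\neq\emptyset$. For $R\in\cB$ put $x_j=r_{k,j+1}$, and call $j$
{\it tight} if $r_{kj}=x_j+1$. Then $X_k(R)=\{x_j\mid j\text{ is tight}\}$. If
$j\notin J_k$ is tight, then $\nu(x_j)\geq2$ by the previous paragraph. If
$j\in J_k$ is tight, then $\nu(x_j)=1$: the value $x_j$ occurs exactly once in
row $k+1$, while $x_j+1$ lies in gap $j$ of row $k$, which row $k-1$ avoids.
Hence the sum \eqref{obstruction} has one nonzero term for each tight
$j\in J_k$, and no others.

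Fix $j\in J_k$. The entries $r_{kj}$ and $r_{k,j+1}$ range over neighboring
gaps, so we can choose $R\in\cB$ for which $j$ is tight. If no other element of
$J_k$ is tight, then \eqref{obstruction} fails. Otherwise $J_k=\{j,j'\}$ with
both elements tight. In this case $i_{k-1}\neq0$, so $y=r_{k-1,1}$ may be any
integer greater than $r_{k1}$, the other entries of rows $k-1,\dots,n$ being
fixed. As a function of $y$, the sum \eqref{obstruction} is
\[
b\,(x_j+1-y)+b'\,(x_{j'}+1-y)
\]
with nonzero constants $b,b'$. This polynomial is nonzero because
$x_j\neq x_{j'}$. So \eqref{obstruction} fails for some $R\in\cB$, and $V(\cB)$
is not a module. \qed

\end{document}
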